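\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}[section]
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\df}{\medskip\noindent{\bf Definition.}\ }
\newcommand{\nt}{\medskip\noindent{\bf Notation.}\ }
\newcommand{\rem}{\medskip\noindent{\bf Remark.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\newcommand{\smin}{\setminus}

\begin{document}
\title{An $\omega$-categorical simple theory which is not low}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We are concerned with how uniform dividing has to be in a countably categorical simple theory. A formula $\varphi(x,y)$ is {\bf low} if there is a number $k$ such that, for every indiscernible sequence $(a_i)$, the set $\{\varphi(x,a_i):i<\omega\}$ is either consistent or $k$-inconsistent. A simple theory is low if all its formulas are. The notion is due to Buechler [B] and Shami [S], who showed that Lascar strong types are strong types in such theories. Stable theories are low. Simple theories which are not low were found by Casanovas [C] and by Casanovas and Kim [CK], but these examples are not $\omega$-categorical.

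Casanovas and Wagner [CW] asked whether every $\omega$-categorical simple theory is low. They proved that it is so when no single formula has an infinite dividing chain. Palac\'in [P] gave a positive answer for CM-trivial theories and for theories with strong stable forking. The question is recorded as open by Day and Mutchnik [DM], who point out that no counterexample is known even in the larger classes of $\omega$-categorical NSOP$_1$ or NTP$_2$ theories. We answer it in the negative.

\medskip
{\em There is an $\omega$-categorical graph whose theory is simple and whose edge relation is not low.}
\medskip

Our method is the one by which Zilber [Z], following Hrushovski [H1], constructs fields with pseudo-exponentiation. One takes for a predimension $\delta$ a sum of dimension counts with their overlap subtracted. One keeps the structures satisfying a Schanuel-type inequality for $\delta$, and passes to a structure which is existentially closed for the associated relation $\le$. There $\delta$ yields a dimension $\dd$ which governs the model theory.

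We apply this scheme to infinitely many counts on one graph. For a finite set $Y$ of vertices spanning $r(Y)$ edges put
$$\delta_j(Y)=u_j|Y|-\eps_j\,r(Y),$$
where $\eps_j/u_j$ tends to $0$. The graph is covered by {\em blocks} of level $1$, each of these by blocks of level $2$, and so on. Inside a block $e$ of level $j$ the count $\delta_j$ replaces $\delta_{j-1}$, so that $e$ contributes
$$1+\delta_j(X\cap e)-\delta_{j-1}(X\cap e)$$
to the predimension of $X$. Generic vertices of a block of level $j$ can then have a common neighbour when there are very many of them, but not when there are $1/\eps_j$. This is the failure of lowness. The closure of a set of given size contains no blocks of high level, which makes $\omega$-categoricity possible.

In [Z] the subtracted term is a linear dimension, and its modularity makes $\delta$ submodular. Our subtracted terms are not modular, and $\delta$ is not submodular: an edge lying in two blocks of level $1$ has positive weight. Section 2 recovers submodularity on a lattice of {\em full} sets. In Section 3 we prove an amalgamation theorem. The difficulty there is that over an infinite chain of blocks an edge costs nothing, so independent sets need not be freely amalgamated. Section 4 shows that

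\medskip
{\em the generic structure is $\omega$-categorical and simple, and forking in it is described by $\dd$ and the closure operator.}
\medskip

\noindent In Section 5 we study dividing for the edge relation.

The use of a slowly growing lower bound for $\delta$ to obtain $\omega$-categorical simple theories, and in particular the argument of Lemma~\ref{growth}, is due to Hrushovski [H2]; see Evans [E]. Weights tending to zero were used by Herwig [He], and nested flats as a source of non-CM-triviality by Baudisch and Pillay [BP]. Apart from basic model theory, the only result we quote is the Kim--Pillay theorem.

\section{Definitions and notation}

\nt For $j\ge0$ put $u_j=4^{-j}$ and $\eps_j=2^{-10j-28}$. For $j\ge 1$ put
$$K_j=2^{3j+3},\qquad L_j=16K_j,\qquad m_j=2^{j+1}L_j=2^{4j+8}.$$
Then
\begin{equation}\label{const}
m_j^2\,\eps_{j-1}=u_j/4,\qquad K_j\ge 2j\,4^j .
\end{equation}
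We often write $XY$ for $X\cup Y$.

\df $\E$ is the class of structures with a sort $P$ of {\bf points} and sorts $E_j$ ($j\ge1$) of {\bf blocks of level $j$}, carrying

a symmetric irreflexive relation $R$ on $P$, whose pairs are the {\bf edges};

{\bf parent} maps $\pi:E_{j+1}\to E_j$;

{\bf incidence} relations $p\in e$ between $P$ and each $E_j$, such that $p\in e$ implies $p\in\pi(e)$ when $e$ has level at least $2$.

\noindent Sorts may be empty. A substructure is a subset closed under $\pi$. We write $X\cap e$ for the set of points of $X$ incident with $e$.

\df The {\bf cells} of a structure and their weights are as follows, where $e$ has level $j$.
\begin{center}
\begin{tabular}{ll}
a point, or a block & $1$\\
an incidence $\{p,e\}$ with $p\in e$ & $-(u_{j-1}-u_j)=-3u_j$\\
an edge $\{p,q\}$ & $-\eps_0$\\
a flag $\{p,q,e\}$ with $R(p,q)$ and $p,q\in e$ & $\eps_{j-1}-\eps_j$
\end{tabular}
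\end{center}
The {\bf predimension} $\delta(X)$ of a finite substructure $X$ is the sum of the weights of the cells contained in $X$.

\medskip
Adjoin a root of level $0$ as the parent of all blocks of level $1$. For a point $p$ let $T_X(p)$ be the tree formed by the root and the blocks of $X$ containing $p$. For a finite tree $T$ of this kind, let $l(g)$ be the level of a node $g$ and $n(g)$ the number of its children in $T$, and put
$$u(T)=\sum_{g\in T}(1-n(g))\,u_{l(g)},\qquad \eps(T)=\sum_{g\in T}(1-n(g))\,\eps_{l(g)}.$$
Grouping each point with its incidences and each edge with its flags gives
\begin{equation}\label{trees}
\delta(X)=\#\{\mbox{blocks of }X\}+\sum_{p}u(T_X(p))-\sum_{\{p,q\}}\eps(T_X(p)\cap T_X(q)),
\end{equation}
the sums being over the points and the edges of $X$. If $T$ is a chain ending at level $i$, then $u(T)=u_i$ and $\eps(T)=\eps_i$.

\df Let $D\in\E$. For a finite set $F$ of blocks of one level $j$, let $\iota(F)$ be the number of incidences $\{p,e\}$ such that $e\in F$ and $p$ lies in at least two members of $F$. We call $D$ {\bf sparse} if always $\iota(F)\le L_j|F|$.

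A substructure $X\subs D$, finite or not, is {\bf full} if

(F1) every block of level $j$ outside $X$ contains fewer than $m_j$ points of $X$;

(F2) every point lying in two distinct blocks of $X$ of the same level belongs to $X$.

\noindent Intersections and directed unions of full sets are full, and a full subset of a full set is full. We write $[X]$ for the least full set containing $X$. If $X$ is full and $p\notin X$, then $T_X(p)$ is a chain.

\begin{Lemm}\label{hull}
Let $D$ be sparse and $X\subs D$ a finite substructure.

(i) $[X]$ is finite.

(ii) Suppose that, for all $i$, every block of level $i$ outside $X$ contains fewer than $2m_i$ points of $X$. Then for each $j$
$$\delta([X])\le\delta(X)-\frac{u_j}{2}\sum_p r_j(p),$$
where $r_j(p)$ is the number of blocks of $X$ of level $j$ containing $p$, and the sum is over the points $p\notin X$ with $r_j(p)\ge2$.
\end{Lemm}
\pf Starting from $X$, repeat the following step. If some block violates (F1), add one of least level; its parent is already present, since the $m_j$ increase. Otherwise, if some point violates (F2), add it. Everything added belongs to $[X]$.

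(i) At a given stage let $N$ be the number of points, $F_j$ the set of blocks of level $j$, and $G_j\subs F_j$ the set of those which were added. Counting incidences gives $m_j|G_j|\le N+L_j|G_j|$, so $|G_j|\le 2N/m_j$. The number of added points is at most
$$\frac12\sum_j\iota(F_j)\le c+N\sum_{j\ge1}\frac{L_j}{m_j}=c+\frac N2,$$
where $c$ depends only on $X$. Thus $N$ and $\sum|G_j|$ are bounded. The process stops, and it stops at $[X]$.

(ii) The hypothesis persists during the process, because a point is added only when (F1) holds. So a block of level $i$, when added, has between $m_i$ and $2m_i$ points in the current set. It changes $\delta$ by at most $1-3u_im_i+2m_i^2\eps_{i-1}<0$.

Suppose that a point $p$ is added to the current set $Z$, and let $T=T_Z(p)$. Call $g\in T$ branching if $n(g)\ge2$. There are branching nodes, so each leaf has a nearest branching ancestor. A branching node $g$ is the nearest one for at most $n(g)$ leaves, and each of them contributes at most $u_{l(g)}/4$ to $u(T)$. Hence, summing over branching nodes,
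$$u(T)\le-\sum_g\Bigl(n(g)-1-\frac{n(g)}4\Bigr)u_{l(g)}\le-\sum_g n(g)\,u_{l(g)+1}.$$
Now consider the edges $\{p,q\}$ with $q\in Z$. In $-\eps(T\cap T_Z(q))$ a node $g$ makes a positive contribution only if $q$ lies in some $s\ge2$ children of $g$ in $T$, and the contribution is then less than $s\eps_{l(g)}$. Apply sparseness to the set of children of $g$ in $T$. By (\ref{const}), the edges at $p$ contribute in total at most
$$\sum_g n(g)L_{l(g)+1}\,\eps_{l(g)}\le\frac12\sum_g n(g)\,u_{l(g)+1}.$$
So adding $p$ lowers $\delta$ by at least $\frac12\sum_g n(g)u_{l(g)+1}$. If $T$ has $r\ge2$ nodes of level $j$, then its branching nodes of level less than $j$ have at least $r$ children altogether, and $\delta$ is lowered by at least $ru_j/2$. \qed

\df A cell is {\bf crossing} for $X,Y$ if it is contained in $X\cup Y$ but in neither $X$ nor $Y$.

\begin{Lemm}\label{submod}
Let $D$ be sparse and $X,Y\subs D$ finite and full. Let $I_j$ be the number of crossing incidences with a block of level $j$. Let $J_i$ be the number of crossing edges $\{p,q\}$ for which $T_{XY}(p)\cap T_{XY}(q)$ is a chain ending at level $i$. Then
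$$\delta([XY])\le\delta(XY)\le\delta(X)+\delta(Y)-\delta(X\cap Y)-\sum_jI_ju_j-\sum_iJ_i\eps_i .$$
\end{Lemm}
\pf The first inequality is Lemma~\ref{hull}(ii). For the second, notice that $\delta(XY)-\delta(X)-\delta(Y)+\delta(X\cap Y)$ is the total weight of the crossing cells. The crossing incidences weigh $-3\sum I_ju_j$.

Consider a crossing flag $\{p,q,e\}$ of level $j$ whose edge is not crossing, say $p,q\in X$. Then $e\in Y\smin X$, and one of the two points, say $p$, is not in $Y$. So $\{p,e\}$ is a crossing incidence. Given this incidence, (F1) for $X$ leaves fewer than $m_j$ choices of $q$. These flags therefore weigh at most $\sum I_jm_j\eps_{j-1}$.

Now consider a crossing edge, with $p\in X\smin Y$ and $q\in Y\smin X$. Together with its flags it weighs $-\eps(S)$, where $S=T_{XY}(p)\cap T_{XY}(q)$. The part of $S$ in $X$ is a chain, since $q\notin X$, and similarly for $Y$. If $S$ itself is a chain, the edge is counted by some $J_i$ and the weight is $-\eps_i$. Otherwise $S$ has exactly one branching node. Its children are blocks $e\in X\smin Y$ and $e'\in Y\smin X$ of some level $j$, and the weight is less than $\eps_{j-1}$.

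We count the edges of this last kind for a given $j$. Let $F$ be the set of blocks of level $j$ which occur in crossing incidences, so $|F|\le I_j$. Both $\{q,e\}$ and $\{p,e'\}$ are crossing, so $e,e'\in F$. Hence $\{p,e\}$ is one of the at most $L_jI_j$ incidences counted by $\iota(F)$. Given $\{p,e\}$, there are fewer than $m_j$ choices of $q\in Y\cap e$. So these edges weigh at most $I_jL_jm_j\eps_{j-1}$.

Finally $m_j\eps_{j-1}+L_jm_j\eps_{j-1}\le u_j$ by (\ref{const}). \qed

\nt Put $t_0=0$ and $t_{j+1}=t_j+1/\eps_j$. The {\bf size} $\|X\|$ of a finite set is obtained by counting $1$ for each point and $3^{t_j}$ for each block of level $j$. For an integer $t\ge0$ let $\gamma_t=\eps_j$, where $t_j\le t<t_{j+1}$, and put
$$f(n)=\frac12\sum_{t\,:\,3^t\le n}\gamma_t .$$
The function $f$ is non-decreasing and unbounded, $f(0)=0<f(1)$, and
\begin{equation}\label{fbound}
f(n)\le (j+1)/2\quad\mbox{for } n<3^{t_{j+1}}.
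\end{equation}
There are finitely many structures of each size, up to isomorphism.

\begin{Lemm}\label{growth}
Let $X'\subs X$ be finite structures with $\|X'\|\ge\|X\|/3$. If $\delta(X)>\delta(X')\ge f(\|X'\|)$, then $\delta(X)\ge f(\|X\|)$.
\end{Lemm}
\pf Choose $t$ and $j$ with $3^t\le\|X\|<3^{t+1}$ and $t_j\le t<t_{j+1}$. Then $f(\|X\|)-f(\|X'\|)\le\eps_j/2$. Also $X$ has no block of level greater than $j$, so $\delta(X)-\delta(X')$ is a positive integer multiple of $\eps_j$. \qed

\df $\SSS$ is the class of sparse $D\in\E$ such that
$$\delta(X)\ge f(\|X\|)\quad\mbox{for all finite full }X\subs D.$$
For $A\subs D$ we write $A\le D$, and call $A$ {\bf closed}, if $A$ is full and
$$\delta(X)>\delta(X\cap A)\quad\mbox{for all finite full }X\subs D\mbox{ with }X\not\subs A.$$

\rem The following facts come directly from the definitions. The relation $\le$ is transitive. Finite intersections and directed unions of closed sets are closed. If $A\le D$, a subset of $A$ is closed in $A$ iff it is closed in $D$. If $D\in\SSS$, then $\emptyset\le D$ and every full subset of $D$ is in $\SSS$. The union of a chain $D_0\le D_1\le\dots$ in $\SSS$ is in $\SSS$, and each $D_n$ is closed in it; for sparseness use (F2).

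\nt Let $D\in\SSS$. For finite $S\subs D$ put
$$\dd(S)=\min\{\delta(X):\ S\subs X\subs D,\ X\mbox{ finite and full}\}.$$
The minimum exists by Lemma~\ref{hull}(i), since a bound on $\delta(X)$ bounds $\|X\|$.

\begin{Lemm}\label{closure}
Let $D\in\SSS$. Every finite $S\subs D$ lies in a least closed set $\cl(S)$. This set is finite and $\delta(\cl(S))=\dd(S)$. The function $\dd$ is non-decreasing and submodular.
\end{Lemm}
\pf Among the finite full $Z\supseteq S$ with $\delta(Z)=\dd(S)$ choose one of largest size. For finite full $X\not\subs Z$, Lemma~\ref{submod} gives
$$\delta(X)-\delta(X\cap Z)\ge\delta([XZ])-\delta(Z)>0.$$
So $Z$ is closed. If $A\supseteq S$ is closed and $Z\not\subs A$, then $\delta(Z\cap A)<\dd(S)$, which is impossible. Submodularity follows by applying Lemma~\ref{submod} to two closures. \qed

For arbitrary $S$ the least closed superset $\cl(S)$ is the union of the closures of the finite subsets of $S$. For finite $a$ put
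$$\dd(a/S)=\inf\{\dd(aS_0)-\dd(S_0):\ S_0\subs S\mbox{ finite}\}.$$
By submodularity, the expression under the infimum is non-increasing in $S_0$. It follows that $\dd(a/S)=\dd(a/\cl(S))$ and
\begin{equation}\label{add}
\dd(ab/S)=\dd(a/bS)+\dd(b/S).
\end{equation}
Neither $\cl$ nor $\dd$ changes when computed in a closed subset.

The next lemma improves the sparseness constant. This leaves room for the loss which occurs in amalgamation.

\begin{Lemm}\label{sharp}
Let $D\in\SSS$.

(i) $\iota(F)\le K_j|F|$ for every finite set $F$ of blocks of level $j$.

(ii) If $B\le D$ and $e\notin B$ is a block of level $j$, then $|B\cap e|\le K_j$.
\end{Lemm}
\pf (i) Let $X$ consist of the members of $F$ and their ancestors. By Lemma~\ref{hull}(ii), $0\le\delta([X])\le j|F|-u_j\iota(F)/2$. Now use (\ref{const}).

(ii) The set $B\cap e$ is finite by (F1). Let $Z\subs B$ be its closure, and let $Y$ consist of $e$ and its ancestors. Then $Y$ is full, and each point of $B\cap e$ gives a crossing incidence of level $j$ for $Z,Y$. By Lemma~\ref{submod},
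$$\delta(Z)\le\delta([ZY])\le\delta(Z)+j-u_j|B\cap e|.$$
Again use (\ref{const}). \qed

\df Let $B\le D\in\SSS$. A point $p\notin B$ is {\bf deep over $B$} if it lies in blocks of $B$ of every level. These blocks form a chain. Given a finite full $X$ containing $p$, let $j(p)$ be the least level at which the block of this chain is not in $X$. Put
$$\sigma(X/B)=\sum u_{j(p)},$$
the sum being over the points of $X\smin B$ which are deep over $B$.

If $p$ is deep over $C$, and $C\subs B$ are closed sets with $p\notin B$, then $p$ is deep over $B$ with the same chain.

\begin{Lemm}\label{deep}
Let $B\le D\in\SSS$ and let $X\subs D$ be finite and full. Then
$$\delta(X)-\delta(X\cap B)-\sigma(X/B)\ge\dd(X/B),$$
and the left-hand side is strictly positive if $X\not\subs B$.
\end{Lemm}
\pf Let $Z\subs B$ be a finite closed set containing $X\cap B$ and, for each deep $p\in X\smin B$, the block of level $j(p)$ in its chain. Each such $p$ forms a crossing incidence for $X,Z$ with that block. By Lemma~\ref{submod} the left-hand side is at least $\delta([XZ])-\delta(Z)$. This is at least $\dd(X/Z)\ge\dd(X/B)$, and it is positive if $X\not\subs Z$. \qed

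\section{Independence and amalgamation in $\SSS$}

\df Let $D\in\SSS$. Closed sets $A,B\subs D$ with intersection $C$ are {\bf independent} if $\dd(a/B)=\dd(a/C)$ for all finite $a\subs A$.

By (\ref{add}) this means that $\dd(ab/C)=\dd(a/C)+\dd(b/C)$ for all finite $a\subs A$ and $b\subs B$, so the notion is symmetric. Below $X_A$ stands for $X\cap A$.

\begin{Lemm}\label{pair}
Let $A,B$ be independent, $C=A\cap B$, and let $X\subs D$ be finite and full.

(i) No incidence joins $A\smin C$ with $B\smin C$. If an edge joins them, then for every level there is a block of $C$ containing both its ends.

(ii) $A\cup B$ is full.

(iii) $\delta(X)\ge\delta(X_A\cup X_B)$.

(iv) We have
$$\delta(X_A\cup X_B)=\delta(X_A)+\delta(X_B)-\delta(X_C)-\sum_p\kappa(p).$$
Here $p$ runs over the points of $X_B\smin C$ deep over $C$, and $\kappa(p)$ is $\eps_{j(p)-1}$ times the number of neighbours of $p$ in $X_A\smin C$. Moreover $\kappa(p)\le u_{j(p)}$.
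\end{Lemm}
\pf Let $a\subs A$ and $b\subs B$ be finite and $\eta>0$. Choose a finite $C_0\subs C$ with $\dd(a/C_0)<\dd(a/C)+\eta$. By independence $\dd(a/bC_0)\ge\dd(a/C)$. Put $A_0=\cl(aC_0)$ and $B_0=\cl(bC_0)$. Since $\delta(A_0\cap B_0)\ge\dd(C_0)$, we get
$$\delta(A_0)+\delta(B_0)-\delta(A_0\cap B_0)-\dd(A_0B_0)<\eta .$$
The left-hand side is the sum of the three non-negative numbers
\begin{align*}
\Delta_1&=\delta(A_0)+\delta(B_0)-\delta(A_0\cap B_0)-\delta(A_0B_0),\\
\Delta_2&=\delta(A_0B_0)-\delta([A_0B_0]),\\
\Delta_3&=\delta([A_0B_0])-\dd(A_0B_0).
\end{align*}
So each of them is less than $\eta$.

(i) Suppose an incidence of level $j$ joins $A\smin C$ with $B\smin C$. Put its two elements into $a$ and $b$. Then $\Delta_1\ge u_j$ by Lemma~\ref{submod}, which is false for small $\eta$. Consequently, if an edge joins the two sets, the blocks of $A\cup B$ containing both its ends lie in $C$ and form a chain. If this chain ended at a level $i$, we would in the same way have $\Delta_1\ge\eps_i$ for every $\eta$.

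(ii) Condition (F1) follows from Lemma~\ref{sharp}(ii), as $2K_j<m_j$. Suppose a point outside $A\cup B$ lies in two blocks of $A\cup B$ of level $j$. Put these blocks into $a\cup b$. Then $\Delta_2\ge u_j$ by Lemma~\ref{hull}(ii), which is false for small $\eta$.

(iii) Take $a=X_A$, $b=X_B$ and $Z=[A_0B_0]$. By (ii), $Z\subs A\cup B$, so $X\cap Z=X_A\cup X_B$. By Lemma~\ref{submod},
$$\delta(X)-\delta(X\cap Z)\ge\delta([XZ])-\delta(Z)\ge-\Delta_3>-\eta .$$
Now let $\eta$ tend to $0$.

(iv) There are no crossing incidences for $X_A,X_B$. So the only crossing cells are the crossing edges and their flags. Let $\{p,q\}$ be such an edge, with $p\in X_B$. By (i), $p$ is deep over $C$ and $q$ lies in every block of the chain of $p$. Thus the edge and its flags weigh $-\eps_{j(p)-1}$, which gives the formula. The block of level $j(p)$ in the chain is not in $X$, so by (F1) there are fewer than $m_{j(p)}$ choices of $q$. The bound now follows from (\ref{const}). \qed

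\begin{Lemm}\label{base}
Let $A,B'$ be independent and let $B$ be closed, with $A\cap B'\subs B\subs B'$. Then $\cl(AB)\cap B'=B$.
\end{Lemm}
\pf The sets $A,B$ are also independent, with the same intersection. Let $X=\cl(ab)$, where $a\subs A$ and $b\subs B$ are finite, and suppose that $X_{B'}\not\subs B$. Apply Lemma~\ref{pair}(iv) to both pairs and subtract. By Lemma~\ref{deep},
$$\delta(X_A\cup X_{B'})-\delta(X_A\cup X_B)\ge\delta(X_{B'})-\delta(X_B)-\sigma(X_{B'}/B)>0.$$
With Lemma~\ref{pair}(iii) this gives $\delta(X_A\cup X_B)<\delta(X)=\dd(ab)$. But $X_A\cup X_B$ contains $ab$, and it is full by Lemma~\ref{pair}(ii). This contradicts the definition of $\dd$. \qed

\begin{Prop}\label{amalg}
Let $D_{12},D_{13},D_{23}\in\SSS$ intersect in common substructures
$$A_1=D_{12}\cap D_{13},\qquad A_2=D_{12}\cap D_{23},\qquad A_3=D_{13}\cap D_{23}.$$
Suppose that $A_i$ and $A_k$ are closed and independent in $D_{ik}$, for all $i<k$. Let $D$ be the union of the three structures, with no further edges or incidences. Then $D\in\SSS$, each $D_{ik}$ is closed in $D$, and $A_3$ and $D_{12}$ are independent in $D$.
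\end{Prop}
\pf Call the $D_{ik}$ the sides, and let $C$ be the intersection of all three. An element of $C$ lies in three sides, an element of $A_i\smin C$ in two, and any other element in one.

{\bf Claim 1.} Every cell of $D$ lies in a side.

Only flags need an argument. The three elements of a flag lie pairwise in common sides. If no side contains them all, they belong to $A_1\smin C$, $A_2\smin C$ and $A_3\smin C$, one to each. This gives an incidence forbidden by Lemma~\ref{pair}(i).

{\bf Claim 2.} A block $e\notin A_i$ of level $j$ contains at most $K_j$ points of $A_i$.

If $e$ lies in a side containing $A_i$, this is Lemma~\ref{sharp}(ii). Otherwise $e$ lies only in the remaining side. Then its points in $A_i$ belong to $C$, which is closed in that side, and the same lemma applies.

{\bf Claim 3.} $D$ is sparse.

Let $F$ be a finite set of blocks of level $j$, and consider incidences $\{p,e\}$ with $e\in F$. Call one exceptional if $p\in A_i$ and $e\notin A_i$ for some $i$. By Claim 2 there are at most $3K_j|F|$ of these. The non-exceptional incidences at a given point $p$ all lie in one side: if $p\in A_i$ they lie in $A_i$, and otherwise $p$ belongs to only one side. So, by Lemma~\ref{sharp}(i) in the three sides, the points with at least two non-exceptional incidences have at most $3K_j|F|$ such incidences in total. Any other non-exceptional incidence counted by $\iota(F)$ is the only one at its point, and this point also has an exceptional incidence. Hence $\iota(F)\le 9K_j|F|\le L_j|F|$.

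{\bf Claim 4.} Each side is full in $D$.

By symmetry we consider $D_{12}$. The points of $D_{12}$ in a block $e\notin D_{12}$ of level $j$ belong to $A_1\cup A_2$. By Claim 2 there are at most $2K_j<m_j$ of them. Next let $p\notin D_{12}$ be a point. The blocks of $D_{12}$ containing $p$ lie in $A_1\cup A_2$. If $p\in A_3$, they lie in $C$ by Lemma~\ref{pair}(i). Otherwise $p$ is in just one side, say $D_{13}$, and they lie in $A_1$. In both cases they form a chain.

{\bf Claim 5.} Let $X\subs D$ be finite and full, and write $X_{ik}=X\cap D_{ik}$, $X_i=X\cap A_i$, $X_0=X\cap C$. Then
$$\delta(X)-\delta(X_{12})\ge\dd(X_3/C),$$
and $\delta(X)>\delta(X_{12})$ if $X\ne X_{12}$.

Each $X_{ik}$ is full in its side. By Claim 1 and inclusion--exclusion,
$$\delta(X)-\delta(X_{12})=\bigl(\delta(X_{13})-\delta(X_1)-\delta(X_3)+\delta(X_0)\bigr)+\bigl(\delta(X_{23})-\delta(X_2)\bigr).$$
By Lemma~\ref{pair}(iii) and (iv) in $D_{13}$, the first bracket is at least $-\sigma(X_3/C)$. Also $\sigma(X_3/C)\le\sigma(X_{23}/A_2)$. So Lemma~\ref{deep} in $D_{23}$ gives
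\begin{align*}
\delta(X)-\delta(X_{12})&\ge\delta(X_{23})-\delta(X_2)-\sigma(X_{23}/A_2)\\
&\ge\dd(X_{23}/A_2)\ge\dd(X_3/A_2)=\dd(X_3/C).
\end{align*}
By the same lemma $\delta(X)>\delta(X_{12})$ if $X_{23}\not\subs A_2$. Symmetrically, this holds if $X_{13}\not\subs A_1$. One of the two cases occurs when $X\neq X_{12}$. The claim is proved.

\medskip
By Claims 4 and 5 and symmetry, each side is closed in $D$. Given a finite full $X$, one of the $X_{ik}$ has size at least $\|X\|/3$. Either $X=X_{ik}$, or Lemma~\ref{growth} applies. In both cases $\delta(X)\ge f(\|X\|)$. Thus $D\in\SSS$.

Finally $A_3\cap D_{12}=C$. Let $a\subs A_3$ be finite, let $Z\subs D_{12}$ be finite and closed, and put $X=\cl(aZ)$. Then $\delta(X_{12})\ge\delta(Z)$, so by Claim 5
$$\dd(a/Z)=\delta(X)-\delta(Z)\ge\delta(X)-\delta(X_{12})\ge\dd(a/C).$$
Hence $\dd(a/D_{12})=\dd(a/C)$. \qed

\begin{Cor}\label{free}
Let $A,B\in\SSS$ intersect in a common closed substructure $C$. Then their free amalgam, that is $A\cup B$ with no further edges or incidences, is in $\SSS$. In it $A$ and $B$ are closed and independent.
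\end{Cor}
\pf Take $D_{12}=B$ and $D_{13}=D_{23}=A$. \qed

\section{The generic structure}

The finite members of $\SSS$ fall into countably many isomorphism types, and by Corollary~\ref{free} they have the amalgamation property for $\le$. The usual Fra\"{\i}ss\'e construction gives a countable $M\in\SSS$, the union of a $\le$-chain of finite structures, with the following property. If $A\le M$ is finite and $A\le B$ for a finite $B\in\SSS$, then $B$ embeds in $M$ over $A$ with closed image. By back-and-forth, every isomorphism between finite closed subsets of $M$ extends to an automorphism.

All sorts of $M$ are non-empty. Indeed, a point and a chain of $j$ blocks are members of $\SSS$, by (\ref{fbound}). Let $T={\rm Th}(M)$.

\begin{Prop}\label{cat}
${\rm Aut}(M)$ has finitely many orbits on each finite product of sorts. Thus $T$ is $\omega$-categorical, and $M$ realises every type of a finite tuple over $\emptyset$.
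\end{Prop}
\pf A single point is full and has predimension $1$. A block of level $j$ together with its ancestors is full and has predimension $j$. By submodularity $\dd(a)$ is bounded as $a$ runs over the tuples of given sorts. Since $f(\|\cl(a)\|)\le\dd(a)$, the size of $\cl(a)$ is bounded too. So there are finitely many isomorphism types of pairs $(\cl(a),a)$, and the isomorphism type determines the orbit. The rest is the Ryll-Nardzewski theorem. \qed

Let $\MM\succ M$ be a monster model of $T$.

\begin{Lemm}\label{monster}
$\MM$ belongs to $\SSS$, and the following hold.

(i) An isomorphism between small closed subsets of $\MM$ is elementary.

(ii) If $A\le\MM$ and $A\le B$ for a small $B\in\SSS$, then $B$ embeds in $\MM$ over $A$ with closed image.

(iii) Elementary submodels of $\MM$ are closed.
\end{Lemm}
\pf For a tuple of given sorts, fullness is a first-order condition, since (F1) is automatic when $m_j$ exceeds the length of the tuple. Predimension and size depend only on the atomic diagram. So $\SSS$ is an elementary class, and whether a finite set is closed depends only on its type. By Proposition~\ref{cat} and the homogeneity of $M$, statement (i) holds for finite sets. It follows in general, because a closed set is the directed union of its finite closed subsets.

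For (ii), assign to each finite closed $B_0\subs B$ the type of a closed copy of $B_0$ in $M$. By (i) these types are well defined and compatible, and their union restricts to the type of $A$. Realise this union over $A$. The image of $B$ is a directed union of closed sets, so it is closed.

For (iii), the closure of a finite set $S$ is finite and invariant over $S$, so it is contained in the algebraic closure of $S$. \qed

\nt For small $A,B,C\subs\MM$ write $A\perp_CB$ if $\cl(AC)$ and $\cl(BC)$ are independent and their intersection is $\cl(C)$.

By (\ref{add}), $A\perp_CB$ holds iff $\cl(AC)\cap\cl(BC)=\cl(C)$ and $\dd(a/BC)=\dd(a/C)$ for all finite $a\subs A$.

\medskip
We use the theorem of Kim and Pillay [KP, Theorem 4.2]. It says that $T$ is simple, and $\perp$ is non-forking independence, provided that $\perp$ is automorphism invariant and has the following properties, where $a,a_1,a_2$ are finite tuples.

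(a) Symmetry: $A\perp_CB$ iff $B\perp_CA$.

(b) Finite character: $a\perp_CB$ iff $a\perp_Cb$ for all finite $b\subs B$.

(c) Transitivity: for $C\subs B\subs B'$, $a\perp_CB'$ iff $a\perp_CB$ and $a\perp_BB'$.

(d) Local character: for all $a,B$ there is a countable $C\subs B$ with $a\perp_CB$.

(e) Extension: for all $a,B,C$ there is $a'\equiv_Ca$ with $a'\perp_CB$.

(f) Independence theorem: if $N$ is a model, $N\subs B_1\cap B_2$, $B_1\perp_NB_2$, $a_1\equiv_Na_2$ and $a_i\perp_NB_i$ for $i=1,2$, then there is $a$ with $a\equiv_{B_i}a_i$ for $i=1,2$ and $a\perp_NB_1B_2$.

\begin{Theo}\label{simple}
$T$ is simple, and $\perp$ is non-forking independence.
\end{Theo}
\pf Invariance, (a) and (b) are clear.

(c) We may assume that $C,B,B'$ are closed. The conditions on $\dd$ match, because $\dd(a/B')\le\dd(a/B)\le\dd(a/C)$. If $a\perp_CB$ and $a\perp_BB'$, then $\cl(aC)\cap B'$ is contained in $\cl(aB)\cap B'=B$, and so it equals $\cl(aC)\cap B=C$. Conversely, if $a\perp_CB'$, then clearly $\cl(aC)\cap B=C$, and $\cl(aB)\cap B'=B$ by Lemma~\ref{base}.

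(d) Choose a countable $C_0\subs B$ with $\dd(a/C_0)=\dd(a/B)$. Given $C_n$, choose a countable $C_{n+1}$ with $C_n\subs C_{n+1}\subs B$ and $\cl(aC_n)\cap\cl(B)\subs\cl(C_{n+1})$. Take $C=\bigcup C_n$.

(e) Form the free amalgam of $\cl(BC)$ and a copy of $\cl(aC)$ over $\cl(C)$. Apply Corollary~\ref{free} and Lemma~\ref{monster}.

(f) Put $A_i=\cl(B_i)$ for $i=1,2$, and $D_{12}=\cl(B_1B_2)$. An automorphism over $N$ taking $a_1$ to $a_2$ identifies $\cl(a_1N)$ with $\cl(a_2N)$. Let $A_3$ be a copy of this structure over $N$, otherwise disjoint from $D_{12}$, and let $a\in A_3$ correspond to $a_1$ and $a_2$. For $i=1,2$ let $D_{i3}\supseteq A_i\cup A_3$ be a copy of $\cl(a_iB_i)$, by an isomorphism which fixes $A_i$ and extends the identification of $\cl(a_iN)$ with $A_3$. This is possible because $\cl(a_iN)\cap A_i=N$. Choose the remaining elements of the copies to be new and distinct.

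The hypotheses of Proposition~\ref{amalg} hold. Embed the resulting $D$ in $\MM$ over $D_{12}$ with closed image. Since $D_{i3}$ is closed, the image of $a$ has the same type over $B_i$ as $a_i$. It is independent from $B_1B_2$ over $N$ by the last assertion of the proposition. \qed

\section{Dividing in the generic graph}

\begin{Lemm}\label{divide}
Let $B\le\MM$ be finite, and let $a\notin B$ be a point with no neighbour in $B$. Let $J$ be the largest level of a block in $B'=\cl(Ba)$, or $0$ if there is none. Then there is a $B$-indiscernible sequence $a=a^1,a^2,\dots$ such that no $1/\eps_J$ of its terms have a common neighbour. Moreover, $\cl(Ba^1\dots a^n)$ is the free amalgam of $n$ copies of $B'$ over $B$.
\end{Lemm}
\pf Let $G_n$ be the free amalgam of copies $B'=B^1,\dots,B^n$ of $B'$ over $B$, and let $a^i\in B^i$ correspond to $a$. By Corollary~\ref{free}, $G_n\in\SSS$ and $G_n\le G_{n+1}$. Permutations of the copies are automorphisms of $G_n$, so every union of copies is closed in $G_n$. Embed $\bigcup G_n$ in $\MM$ over $B'$ with closed image. The sequence $(a^i)$ is $B$-indiscernible by Lemma~\ref{monster}(i).

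Let $n=1/\eps_J$, and suppose that $y$ is adjacent to $a^1,\dots,a^n$. No element of $G_n$ has this property, so $y\notin G_n$. Therefore $T_{G_n}(y)$ is a chain, and it ends at a level at most $J$. By Lemma~\ref{submod} and (\ref{trees}),
$$\delta([G_ny])\le\delta(G_ny)\le\delta(G_n)+1-n\eps_J=\delta(G_n).$$
This contradicts $G_n\le\MM$. \qed

\nt Let $H$ consist of blocks $e_1,e_2,\dots$ with $\pi(e_{j+1})=e_j$, and of points $b,a_1,a_2,\dots$, each lying in every block. Its edges are the pairs $\{b,a_n\}$. For $j\ge1$ put $k_j=m_{j+1}-2$ and
$$H_j=\{e_1,\dots,e_j,\ b,\ a_1,\dots,a_{k_j}\}.$$

\begin{Lemm}\label{star}
$H$ and the $H_j$ belong to $\SSS$. In each of them, every subset containing all its blocks is closed.
\end{Lemm}
\pf There is one block of each level, so $H$ is sparse. A non-empty finite full $X\subs H$ consists of $e_1,\dots,e_i$, for some $i\ge0$, and of $n<m_{i+1}$ points. If it has $r$ edges, then $r<m_{i+1}$ and
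$$\delta(X)=i+nu_i-r\eps_i,\qquad r\eps_i<u_i/2 .$$
So $\delta(X)\ge i$ if $i\ge1$, and $\delta(X)\ge1/2$ if $i=0$. In both cases $\delta(X)\ge(i+1)/2$. On the other hand
$$\|X\|<2\cdot3^{t_i}+m_{i+1}\le3^{t_{i+1}},$$
so $f(\|X\|)\le(i+1)/2$ by (\ref{fbound}). Thus $H\in\SSS$. Each $H_j$ is full in $H$, so $H_j\in\SSS$.

The formula for $\delta(X)$ also shows that deleting points from $X$ strictly lowers the predimension. This gives the second assertion. \qed

\begin{Theo}\label{main}
The graph $\Gamma=(P(M),R)$ is $\omega$-categorical and its theory is simple. In a saturated model of this theory:

(i) for every $k$ there is an indiscernible sequence $(a^i)$ such that the set $\{R(x,a^i):i\ge1\}$ is inconsistent, although every $k$ of its members are consistent;

(ii) there is a sequence $(a_n)$ such that $\{R(x,a_n):n\ge1\}$ is consistent and each $R(x,a_n)$ divides over $\{a_1,\dots,a_{n-1}\}$.

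\noindent In particular ${\rm Th}(\Gamma)$ is not low.
\end{Theo}
\pf The graph is $\omega$-categorical by Proposition~\ref{cat}. Its theory is simple by Theorem~\ref{simple}, since a formula with the tree property in a reduct has it in $T$. Sequences indiscernible in $\MM$ remain so in the reduct, so we may prove (i) and (ii) in $\MM$.

(i) Choose $j$ with $k_j\ge k$, and embed $H_j$ in $\MM$ with closed image. Put $B=\{e_1,\dots,e_j\}$ and $a=a_1$. By Lemma~\ref{star}, $B$ and $B\cup\{a\}$ are closed. Let $(a^i)$ be the sequence given by Lemma~\ref{divide}. Then $\{R(x,a^i):i\ge1\}$ is inconsistent. The closed set $B\cup\{a^1,\dots,a^{k_j}\}$ is isomorphic to $H_j\smin\{b\}$, which is closed in $H_j$. By Lemma~\ref{monster}(ii) the points $a^1,\dots,a^{k_j}$ have a common neighbour. By indiscernibility, so do any $k_j$ terms of the sequence.

(ii) Embed $H$ in $\MM$ with closed image. The point $b$ is adjacent to all the $a_n$. By Lemma~\ref{star}, the finite set $B=\cl(a_1\dots a_{n-1})$ has no points other than $a_1,\dots,a_{n-1}$. So $a_n$ is not in $B$ and has no neighbour in $B$. By Lemma~\ref{divide}, $R(x,a_n)$ divides over $B$, and hence over $\{a_1,\dots,a_{n-1}\}$. \qed

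\begin{Cor}
Countable categoricity does not imply lowness for simple theories, nor for NSOP$_1$ or NTP$_2$ theories, even in a language with one binary relation.
\end{Cor}
\pf Simple theories are both NSOP$_1$ and NTP$_2$. \qed

\rem Lowness is also defined in the literature by asking that the dividing chains of each formula have bounded length. Part (ii) of Theorem~\ref{main} shows that it fails in this form too, and that ${\rm Th}(\Gamma)$ is not short in the sense of [CW]. By the results of [P], ${\rm Th}(\Gamma)$ is not CM-trivial and does not have strong stable forking.

\bigskip
\noindent{\bf References}

\medskip
\noindent [B] S.~Buechler, {\em Lascar strong types in some simple theories}, J. Symbolic Logic 64 (1999).

\smallskip\noindent [BP] A.~Baudisch and A.~Pillay, {\em A free pseudospace}, J. Symbolic Logic 65 (2000).

\smallskip\noindent [C] E.~Casanovas, {\em The number of types in simple theories}, Ann. Pure Appl. Logic 98 (1999).

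\smallskip\noindent [CK] E.~Casanovas and B.~Kim, {\em A supersimple nonlow theory}, Notre Dame J. Formal Logic 39 (1998).

\smallskip\noindent [CW] E.~Casanovas and F.~O.~Wagner, {\em Local supersimplicity and related concepts}, J. Symbolic Logic 67 (2002).

\smallskip\noindent [DM] G.~Day and S.~Mutchnik, {\em On the notion of a patterning property in model theory}, arXiv:2606.18533 (2026).

\smallskip\noindent [E] D.~M.~Evans, {\em $\aleph_0$-categorical structures with a predimension}, Ann. Pure Appl. Logic 116 (2002).

\smallskip\noindent [H1] E.~Hrushovski, {\em Strongly minimal expansions of algebraically closed fields}, Israel J. Math. 79 (1992).

\smallskip\noindent [H2] E.~Hrushovski, {\em Simplicity and the Lascar group}, unpublished notes, 1997.

\smallskip\noindent [He] B.~Herwig, {\em Weight $\omega$ in stable theories with few types}, J. Symbolic Logic 60 (1995).

\smallskip\noindent [KP] B.~Kim and A.~Pillay, {\em Simple theories}, Ann. Pure Appl. Logic 88 (1997).

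\smallskip\noindent [P] D.~Palac\'in, {\em On $\omega$-categorical simple theories}, Arch. Math. Logic 51 (2012).

\smallskip\noindent [S] Z.~Shami, {\em Definability in low simple theories}, J. Symbolic Logic 65 (2000).

\smallskip\noindent [Z] B.~Zilber, {\em Fields with pseudo-exponentiation}, arXiv preprint, December 2000.

\end{document}
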